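\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\hGm}{\widehat{\mathbb G}_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Xl}{X_{\mathrm{lin}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Fr}{\mathrm{Fr}}

\title[Formal neighborhoods of elliptic curves]{Formal neighborhoods of elliptic curves: classification in positive characteristic and in higher dimension}
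\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, formal neighborhoods, fields of norms}

\begin{document}

\begin{abstract}
Loray, Thom and Touzet classified the two dimensional formal neighborhoods of a complex elliptic curve with torsion normal bundle. We extend their classification to complex tori and ordinary abelian varieties, in any dimension and codimension. In characteristic $p$ the invariants are arithmetic. A non fibered two dimensional neighborhood of an ordinary elliptic curve, with trivial normal bundle, amounts to a local field, a lift of the curve, and a $p$-divisible tower of torsors under this lift. For odd $p$ we prove the same statement for supersingular curves, in the range where the local field has characteristic zero. We also decide, for ordinary curves, when the pencil of formal foliations of the complex theory survives.
\end{abstract}

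\maketitle
\sloppy
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be either $\C$ or an algebraically closed field of characteristic $p>0$, and let $C$ be an elliptic curve over $k$. By a \textbf{neighborhood} of $C$ we mean a smooth formal scheme $X$ (a formal complex manifold if $k=\C$) whose reduced space is identified with $C$. We write $I$ for the ideal of $C$. Two neighborhoods are \textbf{equivalent} if some isomorphism between them is the identity on $C$. They are \textbf{congruent modulo $I^n$} if this holds for the subspaces defined by $I^n$. A neighborhood is \textbf{fibered} if it carries a non constant function. The same words apply when $C$ is replaced by a torus of higher dimension. The problem is to list the equivalence classes.

\subsection{Some known results}
Take $k=\C$, $\dim X=2$ and $C\cdot C=0$. If the normal bundle has infinite order, then $X$ is linear \cite{Arnold}. If it has order $m$ and $X$ is not fibered, then the Ueda type \cite{Ueda} is a multiple $m\ell$ of $m$. Loray, Thom and Touzet proved that the classes of this type are parametrized by $\C\times\C^\ell$ modulo the $\ell$-th roots of unity \cite[Theorem 3]{LTT}. Their tool is a pencil of formal foliations, which every such $X$ carries. The analytic classification was then obtained by Loray, Touzet and Voronin \cite{LTV}, and Thom treated curves of higher genus with trivial normal bundle \cite{Thom}. Tori of higher dimension have been studied mainly with a view to linearization in the absence of resonances \cite{IP,GS}.

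In characteristic $p$, the fibered case is the theory of multiple fibers of genus one fibrations \cite{KU,LLR}. Raynaud and Bertapelle--Tong showed that it runs parallel to the ramification theory of local fields \cite{BT}. We know of no earlier classification of non fibered neighborhoods in characteristic $p$. The method of \cite{LTT} is not available there, since the pencil need not exist (Theorem \ref{T4}).

\subsection{Formal classification in any dimension}
Let $A$ be a complex torus, or an ordinary abelian variety in characteristic $p$, of dimension $g$. Let $\NN$ be a direct sum of line bundles in $\Pic^0(A)$. Let $\Xl$ be the completion of $\NN$ along the zero section, and $\Gamma$ its group of self-equivalences, described in section \ref{s:aut}. An element of $\Gamma$ is called unipotent if it acts unipotently on $T_{\Xl}|_A=T_A\oplus\NN$.

\begin{THM}\label{T1}
The equivalence classes of neighborhoods of $A$ whose normal bundle is a successive extension of the summands of $\NN$ are in bijection with the $g$-tuples of commuting unipotent elements of $\Gamma$, up to simultaneous conjugation. The group of self-equivalences of a neighborhood is the centralizer of its tuple.
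\end{THM}

Resonances are allowed, and neither the normal bundle nor the normal sequence is assumed to split. In codimension one the result becomes explicit. Put $F=k((t))$ and $U_F=1+tk[[t]]$. Let $G$ be the group of transformations
\begin{equation}\label{eq:G}
(x_1,\dots,x_g,t)\mapsto\bigl(q_1(t)x_1,\dots,q_g(t)x_g,\sigma(t)\bigr),\qquad q_j\in U_F,\quad \sigma\in\mathrm{Aut}_k\,k[[t]].
\end{equation}

\begin{THM}\label{T2}
Fix a torsion line bundle in $\Pic^0(A)$, of any order. The neighborhoods of $A$ with this normal bundle are classified by the $g$-tuples of commuting elements of $G$ with $\sigma'(0)=1$, up to conjugation in $G$. In particular:
\begin{enumerate}
\item If $g=1$, the invariant is a pair $(\sigma,[q])$, with $\sigma$ tangent to the identity and $[q]\in U_F/(\sigma-1)U_F$, up to a change of the coordinate $t$. The neighborhood is fibered if and only if $\sigma$ has finite order.
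\item If $k=\C$, the non fibered classes are parametrized by an integer $\ell\ge1$ and a point of $\PP^{g-1}\times\C\times(\C^g)^\ell/\mu_\ell$, where $\mu_\ell$ acts with weight $j$ on the $j$-th factor $\C^g$.
\end{enumerate}
\end{THM}

For $g=1$, item (2) is the classification of \cite{LTT}.

\subsection{Classification by local fields}
Let now $k$ have characteristic $p$, and let $X$ be a two dimensional neighborhood of $C$ with trivial normal bundle. Its Ueda type is the first term of the \textbf{Ueda sequence}
\begin{equation}\label{eq:ueda}
i_r=\sup\{n\ ;\ \OO_X(p^rC)\text{ is trivial modulo }I^n\},\qquad r\ge0.
\end{equation}
A \textbf{local field} is a complete discretely valued field $K$ with residue field $k$. It may have characteristic $0$ or $p$. A \textbf{tower} over $C$ is a triple $(K,\E,\xi)$ where
\begin{itemize}
\item $K$ is a local field and $\E$ is an elliptic curve over $\OO_K$ lifting $C$;
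\item $\xi=(\xi_r)_{r\ge0}$ is a sequence in $H^1(K,\E)$ with $\xi_0=0$ and $p\xi_{r+1}=\xi_r$;
\item $\xi_1\neq0$ and, if $C$ is ordinary, the image of $\xi_1$ in $H^1(K,C(k))$ is not zero.
\end{itemize}
Isomorphisms of towers are required to induce the identity on $k$ and on $C$. Let $X_r$ be the minimal regular model of the torsor $\xi_r$, completed along its special fiber, with scalars twisted by the $r$-th power of the Frobenius automorphism of $W(k)$. We shall see that its special fiber is $p^rC$.

\begin{THM}\label{T3}
Consider two dimensional neighborhoods of $C$ with trivial normal bundle, in characteristic $p$.
\begin{enumerate}
\item If $C$ is ordinary, the equivalence classes of non fibered neighborhoods are in bijection with the isomorphism classes of towers over $C$. The field $K$ has characteristic $0$ if and only if $i_r=O(p^r)$.
\item If $C$ is supersingular and $p\ge3$, the equivalence classes of neighborhoods with $i_r=O(p^r)$ are in bijection with the isomorphism classes of towers over $C$ with $K$ of characteristic $0$.
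\end{enumerate}
In both cases the neighborhood attached to a tower is congruent to $X_r$ modulo $I^{n_r}$, with $n_r\to\infty$. If $K$ has characteristic $0$ and absolute ramification index $e$, then $i_r-i_{r-1}=ep^r$ for large $r$.
\end{THM}

Thus $C$ behaves as a fiber of multiplicity $p^\infty$ in a genus one fibration, whose base may have mixed characteristic although $X$ is defined over $k$. By Theorem \ref{T2}, the list in (1) also classifies the non fibered neighborhoods of an ordinary curve with any given torsion normal bundle.

\subsection{About foliations}
Here a \textbf{foliation} is a line subbundle of $T_X$ which is either tangent to $C$ or everywhere transversal to it.

\begin{THM}\label{T4}
Let $C$ be ordinary, let $X$ correspond to $(K,\E,\xi)$, and let $i_\infty\in\Z_p$ be the $p$-adic limit of the Ueda sequence. If the connected--\'etale sequence of $\E[p]$ does not split, then $X$ has exactly one foliation. If it splits, then $X$ has exactly two foliations when $i_\infty\notin\Z$, and a pencil of foliations when $i_\infty\in\Z$. For $K$ of characteristic $0$, there is a pencil if and only if all $p$-torsion points of $\E$ are rational over $K$.
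\end{THM}

For instance, take $p$ odd and $\sigma(t)=(1+t)^{1+p}-1$. Then $K=W(k)[1/p](\zeta_p)$. For $q=1$ the curve $\E$ is the canonical lift, and there is a pencil. For $q=1+t$ its Serre--Tate parameter is $\zeta_p$, and there is a single foliation.

\subsection{Concluding remarks}
Theorem \ref{T1} is a non linear version of the description of homogeneous vector bundles \cite{Mukai}. Over $\C$ it is a normal form of Poincar\'e--Dulac type, in the spirit of \cite{Arnold}. Theorem \ref{T3}(1) combines it with Wintenberger's theorem \cite{Wi04} and Serre--Tate theory.

A supersingular curve has no connected \'etale cover of degree $p$, so there is no holonomy $\sigma$, and Theorem \ref{T3}(2) needs a different proof. We lift $X$ to $W(k)$ and find arithmetic surfaces inside the lift. This step is modelled on Lubin's proof of Sen's theorem \cite{Lubin} and on Arnold's bifurcating elliptic curves \cite{Arnold}. We then show that multiplication by $p$ on such surfaces is close to Frobenius, as in the towers of \cite{Wi83,Scholl}, and that it is a contraction.

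The natural complete statement is that Theorem \ref{T3}(1) holds for every elliptic curve. We do not prove this. For supersingular curves we leave open the case $p=2$ and the case where $i_r/p^r$ is unbounded, which should correspond to fields $K$ of characteristic $p$. By Corollary \ref{c:growth}, the second case requires $i_r\ge(2p-1)i_{r-1}$ for every $r\geq1$. A non trivial torsion normal bundle on a supersingular curve is covered only after passing to the \'etale cover which trivializes it.

\section{Neighborhoods as suspensions}

\subsection{A covering which computes coherent cohomology}
If $k=\C$, write $A=\C^g/(\Z^g+\tau\Z^g)$ and let $\tilde A=\C^g/\Z^g$. This is a covering of $A$ with group $\Pi=\Z^g$. In characteristic $p$, let $\tilde A$ be the maximal pro-$p$ \'etale covering, with group $\Pi=\Z_p^g$. In this case we use the \'etale topology and continuous cohomology with discrete coefficients. In both cases the natural map
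\begin{equation}\label{eq:coh}
H^*(\Pi,k)\longrightarrow H^*(A,\OO_A)
\end{equation}
is an isomorphism. Indeed, both sides are exterior algebras on their parts of degree one, which have dimension $g$. Over $\C$ the map is injective in degree one, because a $\C$-linear form which vanishes on $\Z^g$ is zero. In characteristic $p$, its bijectivity in degree one is equivalent to $A$ being ordinary.

Let $\V$ be a direct sum of line bundles in $\Pic^0(A)$, and $\rho$ a unipotent action of $\Pi$ on $\V$ by bundle automorphisms. Denote by $\V_\rho$ the twist of $\V$ by the torsor $\tilde A$.

\begin{lemma}\label{l:coh}
The maps $H^j(\Pi,H^0(A,\V))\to H^j(A,\V_\rho)$ are bijective. The functor $(\V,\rho)\mapsto\V_\rho$ is an equivalence onto the category of successive extensions of line bundles in $\Pic^0(A)$.
\end{lemma}

\begin{proof}
By the five lemma, it suffices to prove the first claim when $\V$ is a line bundle with trivial action. If $\V\ne\OO_A$, both sides vanish. Otherwise the map is (\ref{eq:coh}). Applied to bundles of homomorphisms, the case $j=0$ shows that the functor is fully faithful, and the case $j=1$ shows that its image is stable under extensions.
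\end{proof}

\subsection{Automorphisms of the linear model}\label{s:aut}
Let $\G_n$ be the sheaf of self-equivalences of $\Xl$ modulo $I^{n+1}$, and let $\Gamma_n=H^0(A,\G_n)$, so that $\Gamma=\varprojlim\Gamma_n$. We have $\Gamma_1=\Hom(\NN,T_A)\rtimes\mathrm{Aut}(\NN)$. For $n\ge2$ there are exact sequences
$$1\to\V_n\to\G_n\to\G_{n-1}\to1,\qquad \V_n=(T_A\oplus\NN)\otimes\mathrm{Sym}^n\NN^\vee .$$
Write $\NN=\bigoplus L_j$, with fiber coordinates $y_j$. The fiber product $S$ of the $\Gm$-bundles attached to the $L_j$ is a commutative group. It acts on $\NN$, lifting the translations of $A$.

\begin{lemma}\label{l:onto}
The maps $\Gamma\to\Gamma_n$ are onto.
\end{lemma}

\begin{proof}
The group $\mathrm{Aut}(\NN)$ is contained in $\Gamma$. The spaces $\Hom(\NN,T_A)$ and $H^0(A,\V_n)$ are spanned by monomials of two kinds. The first kind is $cy^\alpha\partial_{y_j}$ with $L^\alpha\simeq L_j$. It is induced by $y_j\mapsto y_j+cy^\alpha$. The second kind is $y^\alpha v$, with $L^\alpha\simeq\OO_A$ and $v\in\mathrm{Lie}\,A$. Here $y^\alpha$ is a global function. Choose a formal curve $s$ through the origin of $S$ whose tangent vector lifts $v$. Then $P\mapsto s(y^\alpha(P))\cdot P$ induces $y^\alpha v$. The lemma follows by induction on $n$.
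\end{proof}

\subsection{Proof of Theorem \ref{T1}}
A tuple as in the theorem is the same as a compatible system of homomorphisms $\rho_n:\Pi\to\Gamma_n$ with unipotent image. In characteristic $p$ this uses that unipotent elements of $\Gamma_n$ have $p$-power order. Twisting $\Xl$ by $\tilde A$, order by order, gives a neighborhood $X_\rho$, the \textbf{suspension} of $\rho$. Every neighborhood is locally linear, so neighborhoods modulo $I^{n+1}$ are $\G_n$-torsors.

We show by induction on $n$ that suspension is an equivalence of groupoids. On one side are the unipotent homomorphisms $\Pi\to\Gamma_n$, with conjugations as arrows. On the other are the $\G_n$-torsors with normal bundle as in the theorem. The theorem follows by passing to the limit.

A neighborhood modulo $I^2$ is the same as the bundle $T_X|_A$ together with its subbundle $T_A$. So the case $n=1$ follows from Lemma \ref{l:coh}.

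Let $n\ge2$ and fix $\rho_{n-1}$. By Lemma \ref{l:onto}, $\Gamma_n$ is an extension of $\Gamma_{n-1}$ by $M=H^0(A,\V_n)$. The obstruction to lifting $\rho_{n-1}$ lies in $H^2(\Pi,M)$. If it vanishes, the lifts up to conjugation by $M$ form a torsor under $H^1(\Pi,M)$, and each has stabilizer $H^0(\Pi,M)$. The liftings of the suspended $\G_{n-1}$-torsor are governed in the same way by the groups $H^j(A,(\V_n)_\rho)$, $j=2,1,0$. Suspension induces the maps of Lemma \ref{l:coh} between these groups. It is therefore an equivalence between the two groupoids of liftings. This gives essential surjectivity at order $n$.

Finally, an isomorphism between two suspensions at order $n$ is induced at order $n-1$ by a unique element of $\Gamma_{n-1}$. After conjugating by a lift of this element, it becomes an isomorphism of liftings. It then comes from a unique element of $M$.\qed

\subsection{Proof of Theorem \ref{T2}}
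Let $\NN$ be a line bundle of order $m$. A trivialization of $\NN^{\otimes m}$ gives a function $t=y^m$ on $\NN$, which we normalize to be $1$ at the origin of $S$. Then $t$ is a character of $S$, since $t(sP)/t(P)$ is a function on $A$ for each $s\in S$. We have $dt\neq0$. Otherwise $t$ would be a $p$-th power, and $\NN$ would have smaller order. The formal group $\hat S$ is isomorphic to $\hGm^{g+1}$, by the exponential map or because $A$ is ordinary. So it has multiplicative coordinates $(x_1,\dots,x_g,t)$.

To an element (\ref{eq:G}) with $\sigma'(0)=1$, attach the formal curve $s=(q_1,\dots,q_g,\sigma(t)/t)$ in $\hat S$ and the automorphism $P\mapsto s(t(P))\cdot P$ of $\Xl$. This is an injective homomorphism into $\Gamma$. The leading terms of these automorphisms include all the monomials $y^{mj}v$ and $y^{mj+1}\partial_y$, $j\geq1$, from the proof of Lemma \ref{l:onto}. So the image is the whole group of unipotent elements. Together with the homotheties $y\mapsto cy$, it generates $\Gamma$. A homothety acts on it as the change of coordinate $t\mapsto c^mt$. This proves the first assertion.

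For $g=1$, conjugation by $x\mapsto u(t)x$ replaces $q$ by $q\,\sigma(u)/u$. The functions on $X$ are the $\sigma$-invariant elements of $k[[t]]$. If $f\neq0$ is invariant and $f(0)=0$, then $F$ is finite over $k((f))$, so $\sigma$ has finite order. The converse is clear. This proves (1).

Over $\C$, the elements of the tuple are the exponentials of commuting vector fields
$$v_j(t)\partial_t+\textstyle\sum_l f_{jl}(t)\,x_l\partial_{x_l},\qquad v_j\in t^2\C[[t]],\quad f_j=(f_{jl})_l\in t\C[[t]]^g.$$
The neighborhood is fibered if and only if all $v_j$ vanish. Otherwise commutation gives $v_j=c_jv$, where we normalize the first non zero $c_j$ to be $1$. It also gives $(c_jf_l-c_lf_j)'=0$, so that $f_j=c_jf$ for a single $f$. In a suitable coordinate, $v=t^{\ell+1}/(1+\lambda t^\ell)$ for unique $\ell$ and $\lambda$. Conjugation by $x_l\mapsto e^{h_l(t)}x_l$ adds $vh'$ to $f$, and this is an arbitrary element of $t^{\ell+1}\C[[t]]^g$. The remaining freedom is the centralizer of $v\partial_t$. It is generated by $\mu_\ell$ and by the flow of $v\partial_t$, and the flow is trivial modulo $t^{\ell+1}$. So the invariants are $\ell$, $[c]$, $\lambda$, and the class of $f$ modulo $t^{\ell+1}$ up to $\mu_\ell$.\qed

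\section{Ordinary curves and fields of norms}

\subsection{Automorphisms of $k((t))$}
Let $k$ have characteristic $p$. Let $\sigma$ be tangent to the identity and of infinite order, and let $i_r(\sigma)$ be the valuation of $\sigma^{p^r}(t)/t-1$. This sequence is strictly increasing, and $i_r(\sigma)\equiv i_{r-1}(\sigma)\bmod p^r$ by Sen's theorem \cite{Sen}. Hence it has a limit $i_\infty\in\Z_p$, and $i_r(\sigma)\ge1+p+\dots+p^r$.

Following Sen, put $f_0=1$, and $f_j=\bigl(\prod_{0\le l<p^s}\sigma^l t\bigr)^{j/p^s}$ for $j\in\Z$ of $p$-adic valuation $s$. Then $f_j$ has valuation $j$, and $(\sigma-1)f_j$ has valuation $j+i_s(\sigma)$. By the congruences,
\begin{equation}\label{eq:sen}
\text{the valuations of the $(\sigma-1)f_j$, $j\ne0$, are distinct and fill }\Z\setminus\{i_\infty\}.
\end{equation}
Let $X$ be the suspension of $(\sigma,q)$ with trivial normal bundle. The sections of $I^j/I^{j+n}$ are the $\sigma$-invariants of $t^jk[[t]]/(t^{j+n})$. So (\ref{eq:sen}) shows that the Ueda sequence of $X$ is $i_r=i_r(\sigma)$.

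Let $\bigcup K_r$ be a $\Z_p$-extension of a local field $K=K_0$, with $[K_r:K]=p^r$, and let $\sigma$ be a generator of its Galois group. The inverse limit of the $K_r$ under the norm maps is the \textbf{field of norms}. We write $x_r\in K_r$ for the components of an element $x$. We use the following results; see also \cite{Keating} for an account.

\begin{thm}[Fontaine--Wintenberger \cite{Wi83}, Wintenberger \cite{Wi04}]\label{t:W}\
\begin{enumerate}
\item The field of norms is isomorphic to $F=k((t))$, and $\sigma$ acts on it as an automorphism of infinite order tangent to the identity. For $n\le\lceil\frac{p-1}{p}i_r(\sigma)\rceil$, the map $x\mapsto x_r$ induces a ring isomorphism $k[[t]]/(t^n)\to\OO_{K_r}/\mathfrak m_{K_r}^n$, equal to $a\mapsto a^{1/p^r}$ on $k$.
\item Every pair $(F,\sigma)$, with $\sigma$ of infinite order and tangent to the identity, arises in this way. Every $k$-isomorphism of such pairs comes from a unique isomorphism of extensions with generators.
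\item If $K$ has characteristic $0$ and absolute ramification index $e$, then $i_r(\sigma)-i_{r-1}(\sigma)=ep^r$ for large $r$. Otherwise $i_r(\sigma)/p^r\to\infty$.
\end{enumerate}
\end{thm}

By the lower bound for $i_r(\sigma)$, the value $n=p^r$ is allowed in (1). We write $U_L$ for the principal units of a valued field $L$, and we put $M_r=U_{K_r}/(\sigma-1)U_{K_r}$.

\begin{lemma}\label{l:norm}
The norm $M_r\to U_K$ is onto. Its kernel is cyclic of order $p^r$, generated by $(\sigma t/t)_r$. Moreover $U_F/(\sigma-1)U_F=\varprojlim M_r$.
\end{lemma}

\begin{proof}
Norm maps are onto because $k$ is algebraically closed \cite[Chapter V]{Serre}. By Hilbert's Theorem 90, $\sigma-1$ identifies the kernel with $K_r^\times/K^\times U_{K_r}=\Z/p^r$.

Next consider the sequences $1\to U_K\to U_{K_r}\to(\sigma-1)U_{K_r}\to1$. The transition maps on the left are $p$-th powers, so $\varprojlim^1U_K=0$ by completeness. Hence $\varprojlim(\sigma-1)U_{K_r}=(\sigma-1)U_F$. This last system has surjective transition maps, and the second claim follows.
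\end{proof}

\subsection{Proof of Theorem \ref{T3}(1)}
Fix an isomorphism $\hat C\simeq\hGm$, and points $a_r\in C(k)$ of order $p^r$ with $pa_{r+1}=a_r$. The covering $\tilde C$ is the limit of the Verschiebung maps $C^{(p^r)}\to C$. As generator of $\Pi$ we take the translations by $-a_r^{(p^r)}$.

For a lift $\E$ of $C$ to $\OO_K$, the formal group $\hat\E$ is identified with $\hGm$. There are unique lifts $\tilde a_r\in\E(K)$ of the $a_r$ with $p\tilde a_{r+1}=\tilde a_r$. By Serre--Tate theory \cite{Katz}, $\E\mapsto\tilde a_0$ is a bijection from the lifts of $C$ to $U_K$.

Let $(K,\E,\xi)$ be a tower. The reductions of the $\xi_r$ form a surjective character of the Galois group of $K$ with values in $\varprojlim C(k)[p^r]$. Such a character is the same as a $\Z_p$-extension with a generator $\sigma$, namely the one sent to $(a_r)$. By Theorem \ref{t:W}(2), it is also the same as a pair $(F,\sigma)$. Fix these data. In view of Theorem \ref{T2}(1), it remains to find a natural bijection between $\varprojlim M_r$ and the pairs $(\E,\xi)$ with this character.

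Fix $\E$. A cocycle of $\mathrm{Gal}(K_r/K)$ in $\E(K_r)$ with the prescribed reduction sends $\sigma$ to $\tilde a_r-q_r$, for some $q_r\in U_{K_r}=\hat\E(\OO_{K_r})$. The cocycle condition says that the norm of $q_r$ is $\tilde a_0$. Since $\E(K_r)=\E(K)+U_{K_r}$, the coboundaries form the group $(\sigma-1)U_{K_r}$. By Lemma \ref{l:norm} we obtain exactly $p^r$ classes in $H^1(K,\E)[p^r]$, indexed by the elements of $M_r$ of norm $\tilde a_0$.

There are no other classes in $H^1(K,\E)[p^r]$ with this reduction. Indeed, since $\E(K)\to C(k)$ is onto, the classes with trivial reduction form the group $H^1(K,U_{K^{\rm sep}})$. This is the $p$-primary part of $H^1(K,\OO_{K^{\rm sep}}^\times)=\Q/\Z$, so it has exactly $p^r$ elements killed by $p^r$.

Finally, $q_{r+1}^p$ and the norm of $q_{r+1}$ to $K_r$ have the same class in $M_{r+1}$. So multiplication by $p$ on cohomology classes corresponds to the norm $M_{r+1}\to M_r$. This gives the bijection. The curve attached to $q\in U_F$ has Serre--Tate parameter $q_0$.

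It remains to compare $X$ with $X_r$. The automorphism
$$(P,z)\mapsto(P-\tilde a_r+q_r(z),\ \sigma z)$$
of $\E\times_{\OO_K}\mathrm{Spec}\,\OO_{K_r}$ generates a free action of $\Z/p^r$. The quotient is regular, its generic fiber is the torsor $\xi_r$, and its special fiber is $p^r$ times $C/\langle a_r\rangle$. So it is the minimal regular model. Reduce modulo $\mathfrak m_K$, twist by the $r$-th power of Frobenius, and apply Theorem \ref{t:W}(1) with $n=p^r$. We obtain the quotient of $C^{(p^r)}\times\mathrm{Spec}\,k[t]/(t^{p^r})$ by
$$(P,t)\mapsto(P-a_r^{(p^r)}+q(t),\ \sigma(t)).$$
As the Verschiebung of $\hGm$ is the identity, this is the suspension of $(\sigma,q)$ modulo $I^{p^r}$. The assertions on $i_r$ follow from Theorem \ref{t:W}(3).\qed

\subsection{Proof of Theorem \ref{T4}}
Intersecting with $T_X(-\log C)$ identifies foliations with the line subbundles of $T_X(-\log C)$ of degree zero on $C$. Modulo $I^n$, a finite covering of $X$ is a product, and there this bundle is trivial. A subbundle of degree zero is then a map to $\PP^1$ which is constant on the reduced curve, so it depends on $t$ only. Hence foliations correspond to the $F$-lines in $F\,\frac{dx}{x}\oplus F\,dt$ which are invariant under $(\sigma,q)$. One of them is spanned by $dt$. The others are spanned by $\frac{dx}x-\eta$, where
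\begin{equation}\label{eq:fol}
\sigma^*\eta-\eta=dq/q,\qquad \eta\in F\,dt.
\end{equation}
By the residue pairing, invariant forms are the continuous linear forms on $F$ which vanish on $(\sigma-1)F$. By (\ref{eq:sen}) they form a space of dimension $1$ if $i_\infty\in\Z$, and of dimension $0$ otherwise.

Suppose that (\ref{eq:fol}) has a solution. The Cartier operator preserves the finite dimensional affine space of solutions. It has a fixed point there, because $k$ is algebraically closed. A fixed form is logarithmic, so $q\in F^{\times p}\cdot(\sigma-1)F^\times$. Therefore $q_0$ is a $p$-th power in $K$. Conversely, if $q_0$ is a $p$-th power, Lemma \ref{l:norm} gives $q\in F^{\times p}\cdot(\sigma-1)F^\times$, and (\ref{eq:fol}) has a solution. Now $q_0$ is a $p$-th power exactly when the connected--\'etale sequence of $\E[p]$ splits.

If $K$ has characteristic $0$, then $i_\infty=i_s+ep^{s+1}/(1-p)$ for large $s$. This is an integer if and only if $p-1$ divides $e$, that is, if and only if $\mu_p\subset K$. The last assertion follows.\qed

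\section{The Ueda sequence}

From now on $k$ has characteristic $p$, and $W=W(k)$.

\subsection{Regular neighborhoods}
A \textbf{regular neighborhood} is a regular two dimensional formal scheme $X$ over $W$ with reduced scheme $C$ and trivial normal bundle. Equivalences and congruences are $W$-linear, and the $i_r$ are defined by (\ref{eq:ueda}).

The leading term along $C$ of a global function is a constant. So either $p=0$ on $X$, and we put $N=\infty$, or $p$ generates $I^N$ for some $N$. In the second case $X$ is the completion of a projective curve over $W$, and $H^0(X,\OO_X)=\OO_K$ for a local field $K$ of characteristic $0$. The multiplicity of the special fiber is the order of $\OO_X(C)$. It is a power $p^r$ of $p$, because the kernel of $\Pic(nC)\to\Pic(C)$ is killed by a power of $p$. Thus $N=ep^r$, where $e$ is the ramification index of $K$. We then say that $X$ is \textbf{arithmetic of type $(e,r)$}. Its generic fiber has genus one, since $\chi(\OO_{nC})=0$.

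We use the following facts on a genus one curve over $K$ (see \cite[Theorem 6.6 and \S8]{LLR} and \cite{BT}). The special fiber of its minimal regular model is a multiple of a smooth curve if and only if its Jacobian has good reduction $\E$. The multiplicity is then the order of the curve in $H^1(K,\E)$, and the action of $\E$ extends to the model.

\begin{lemma}\label{l:ML}
Two regular neighborhoods which are congruent modulo every $I^n$ are equivalent.
\end{lemma}

\begin{proof}
If $N=\infty$, the congruences modulo $I^n$ form a torsor under an algebraic group over $k$, and the transition maps are algebraic. So their images stabilize, and the inverse limit is not empty. If $N<\infty$, the congruences modulo $p^n$ are points of the scheme of isomorphisms between two flat projective $W$-curves. Their graphs have a fixed Hilbert polynomial, so they lie in a part of finite type. By Greenberg's theorem \cite{Greenberg}, for $n$ large such a point is congruent modulo $p$ to a $W$-point.
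\end{proof}

\subsection{Congruences}
Cover $C$ by two affine open sets $V_1,V_2$, and put $V_{12}=V_1\cap V_2$. For a $0$-cochain $\theta=(\theta_1,\theta_2)$ of $\OO_X(*C)$, put $\delta\theta=\theta_2-\theta_1$. The \textbf{order} of a cochain is its order of vanishing along $C$. A $1$-cochain of order $n$ is \textbf{essential} if its leading term is not zero in $H^1(C,I^n/I^{n+1})\simeq k$.

For $j\in\Z$, let $\nu(j)$ be the supremum of the $n$ such that the line bundle $I^j$ is trivial modulo $I^n$. Then $\nu(0)=\infty$, and $\nu(j)=i_s$ when $j$ has $p$-adic valuation $s$. If $\theta$ has order $j$, then $\delta\theta$ has order at most $j+\nu(j)$. When $\nu(j)$ is finite, this bound is attained, and $\delta\theta$ is then essential by maximality. The next lemma transposes Sen's argument \cite{Sen}.

\begin{lemma}\label{l:sen}
Assume that $i=i_{r-1}$ is finite.
\begin{enumerate}
\item If $\delta\theta$ is essential of order $n$, then $n=j+\nu(j)$ for some $j$.
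\item The integers $j+\nu(j)$ with $p^r\nmid j$ are exactly the integers $n\not\equiv i\bmod p^r$.
\item If $i_r$ is finite, then $i_r\equiv i\bmod p^r$.
\end{enumerate}
In particular, on an arithmetic neighborhood of type $(e,r)$, no coboundary is essential of order congruent to $i$ modulo $p^r$.
\end{lemma}

\begin{proof}
For (1), take such a $\theta$ of maximal order $j$. Then $j<n\le j+\nu(j)$. If $n<j+\nu(j)$, there is a cochain $\theta'$ with the same leading term and $\delta\theta'\in I^{n+1}$. Then $\theta-\theta'$ contradicts maximality.

Next, $j\mapsto j+\nu(j)$ is injective where it is finite. Indeed, suppose that $j<j'$ have the same image, attained by $\theta$ and $\theta'$. For a suitable constant $a$, the cochain $\theta-a\theta'$ has order $j$ and its coboundary has zero class at order $j+\nu(j)$. This is impossible.

We prove (2) and (3) by induction on $r$. By (3) for smaller indices, $i\equiv i_s\bmod p^{s+1}$ for all $s<r$. So the $j$ of valuation $s$ are sent onto the $n$ such that $n-i$ has valuation $s$. This is (2). By injectivity, $p^r+i_r$ is not one of these integers, which is (3).
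\end{proof}

Keep $i=i_{r-1}<\infty$. Choose a cochain $\tau$ of generators of $I^{p^{r-1}}$ such that $\tau_2/\tau_1=1+b$, with $b$ essential of order $i$.

\begin{lemma}\label{l:root}
If $X$ is arithmetic of type $(e,r)$, then $N\ge(p-1)i$. Whenever $N\ge(p-1)i$, we have $i_r\ge pi$. In that case, let $\pi$ be a cochain of generators of $I^{p^r}$ with $\pi_2/\pi_1\in1+I^{pi}$. After replacing $\pi$ by a polynomial in $\pi$, we have
\begin{equation}\label{eq:root}
\pi=\tau^p(1+\eta),\qquad\eta\in I^{(p-1)i}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $X$ has type $(e,r)$ and $N<(p-1)i$. Then $(1+b)^p-1$ has the same leading term as $pb$. Dividing $\tau^p$ by a uniformizer of $K$, we get a cochain whose coboundary is essential of order $N+i$. This contradicts Lemma \ref{l:sen}.

If $N\ge(p-1)i$, then $(1+b)^p\in1+I^{pi}$, so $i_r\ge pi$. Scale $\pi$ so that $\eta=\pi/\tau^p-1$ has order $j>0$. We have $\delta\eta\in I^{pi}$. If $j<(p-1)i$, then $\nu(j)>i$, so $p^r$ divides $j$. Multiplying $\pi$ by $1+a\pi^{j/p^r}$, for a suitable constant $a$, then increases $j$.
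\end{proof}

\subsection{The action of Frobenius}
Let $X$ be a regular neighborhood of characteristic $p$, and $\V$ a vector bundle on $X$. The absolute Frobenius gives an injection $\Fr:\V(*C)\to(\Fr^*\V)(*C)$. Let $Q^n$ be the image of $I^n\Fr^*\V$ in its cokernel. We say that $\V$ has \textbf{loss $c$} if the following maps vanish for all $n\in\Z$:
\begin{align}
H^0(Q^n/Q^{n+c+1})&\to H^0(Q^n/Q^{n+1}),\label{eq:L0}\\
H^1(Q^n/Q^{n+1})&\to H^1(Q^{n-c}/Q^{n+1}).\label{eq:L1}
\end{align}
Condition (\ref{eq:L1}) says that every $1$-cochain of $I^n\Fr^*\V$ equals $\delta\theta+\Fr(\beta)$ modulo $I^{n+1}$, with $\theta$ and $\Fr(\beta)$ of order at least $n-c$. By iteration, the maps $H^0(Q^n/Q^{m+c})\to H^0(Q^n/Q^m)$ and $H^1(Q^n/Q^m)\to H^1(Q^{n-c}/Q^m)$ also vanish, for all $m>n$.

\begin{lemma}\label{l:loss}
Assume that $i_s<(2p-1)i_{s-1}<\infty$ for some $s\ge1$, and put $c=i_s$. Then $\OO_X$ has loss $c$. If $\V$ is, modulo $I^{2c+1}$, an extension of two powers of the line bundle $I$, then $\V$ has loss $2c$.
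\end{lemma}

\begin{proof}
To prove (\ref{eq:L1}) for $\OO_X$, it is enough to write one essential cochain of order $n$ in the required form. If $n\not\equiv i_s\bmod p^s$, Lemma \ref{l:sen} provides a coboundary. Let $n=i_s+lp^s$. Apply (\ref{eq:root}), with $r=s$, to a cochain $\pi$ such that $b'=\pi_2/\pi_1-1$ is essential of order $i_s$. The identity $(1+b^p)(1+\eta_2)=(1+b')(1+\eta_1)$ gives $b'\equiv b^p+\delta\eta$ modulo $I^{(2p-1)i_{s-1}}$. By the hypothesis, it follows that
$$\tau_1^{pl}b'\equiv(\tau_1^lb)^p+\delta(\tau^{pl}\eta)\mod I^{n+1}.$$
This proves (\ref{eq:L1}).

Consider the spectral sequence of the filtration $(Q^n)$. The images of (\ref{eq:L0}) and (\ref{eq:L1}) are its terms after the first $c$ differentials. Up to this page it is periodic in $n$, because some power of $I$ has local generators which are $p$-th powers and whose ratio is $1$ modulo $I^{c+1}$. Each $Q^n/Q^{n+1}$ is $\OO_C$ or $\OO_C/\OO_C^p$, and so has Euler characteristic zero. Summing over a period, the images of (\ref{eq:L0}) and of (\ref{eq:L1}) have the same total dimension. Hence (\ref{eq:L0}) vanishes too.

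Replacing $\OO_X$ by $I^j$ shifts $n$ by $pj$. The sheaf $Q^n/Q^{n+2c+1}$ depends only on $\V$ modulo $I^{2c+1}$, and is exact in $\V$. Applying the iterated conditions first to the quotient and then to the subbundle gives the last claim.
\end{proof}

\begin{cor}\label{c:growth}
Under the hypothesis of Lemma \ref{l:loss}, we have $pi_{r-1}\le i_r\le pi_{r-1}+c$ for all $r\geq1$. There is an integer $e\geq1$ such that $i_r-i_{r-1}=ep^r$ for large $r$. In particular, this hypothesis is equivalent to $i_r=O(p^r)$.
\end{cor}

\begin{proof}
Let $\pi$ be a cochain of generators of $I^{p^r}$ with $\pi_2/\pi_1\in1+I^n$, $n>c$. By (\ref{eq:L0}), $\pi$ is a $p$-th power modulo $I^{p^r+n-c}$. Its $p$-th root shows that $i_{r-1}\ge(n-c)/p$. With Lemma \ref{l:root} this gives the inequalities. The numbers $(i_r-i_{r-1})/p^r$ are integers by Lemma \ref{l:sen}, and consecutive ones differ by at most $c/p^{r+1}$. So they are eventually constant. Finally, if the hypothesis fails for all $s$, then $i_r\ge(2p-1)^r$.
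\end{proof}

\section{Supersingular curves}

In this section $C$ is supersingular and $p\ge3$. The index $a$ takes the values $1$ and $2$.

\subsection{Smooth lifts}
Choose a smooth formal lift of $C$ over $W$. Let $R_1,R_2,R_{12}$ be the rings of power series in $y$ over its rings of functions on $V_1,V_2,V_{12}$. A \textbf{gluing} is a continuous $W$-automorphism $\psi$ of $R_{12}$ which is the identity modulo $(p,y)$ and satisfies $\psi(y)\in y(1+(p,y))$. It defines a smooth formal $W$-scheme $\tilde X$ with a divisor $y=0$. We denote by $T$ its logarithmic tangent bundle relative to $W$, and by $\bar X$ the neighborhood $\{p=0\}$.

By formal smoothness, every regular neighborhood $X$ is a divisor $\{p=h_a\}$ in some $\tilde X$, with $h_a\in y^NR_a$. For $M\le N$, the sheaves $I^n/I^{n+M}$ are the same for $X$ and for $\bar X$. We identify them.

All homomorphisms below send $y$ to a power of $y$ times a unit. Congruences between them are logarithmic: the ratio of the two images of $y$ must also be congruent to $1$. If two of them are congruent modulo an ideal $J$, they differ modulo $J^2$ by a logarithmic derivation. Every such derivation occurs.

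\subsection{Arithmetic divisors in a lift}
Fix $r\ge1$, an integer $N=ep^r$, and a lift $\tilde X$ such that $i=i_{r-1}(\bar X)<N$. Let $\Fil^n$ be the ideal generated by the $p^ly^j$ with $lN+j\ge n$. A \textbf{solution of order $n$} consists of elements $\pi_a\in y^{p^r}R_a^\times$ and $f\in u^eW[[u]]$ such that
\begin{equation}\label{eq:sol}
\frac{\psi(\pi_2)}{\pi_1}-1=(p-f(\pi_1))\,\kappa+\varepsilon ,\qquad\varepsilon\in y^nR_{12},
\end{equation}
where $\kappa\in\Fil^i$ is essential of order $i$ modulo $p$. It is \textbf{exact} if $\varepsilon=0$. When $n>N+i$, it suffices that $\varepsilon\in\Fil^n$, because $\Fil^n=(y^n)+(p-f(\pi_1))\Fil^{n-N}$.

\begin{lemma}\label{l:newton}
A solution of order $n\ge N+i$ can be made exact, in such a way that $f(\pi_a)$ changes by an element of $y^{n-i}R_a$. If $f=0$, $n=N+i$ and $\varepsilon$ is essential of order $n$ modulo $p$, then the coefficient of $u^e$ in the new $f$ is a unit.
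\end{lemma}

\begin{proof}
We pass from order $n$ to order $n+1$. If $n=i+jp^r$, add $\lambda u^j$ to $f$. This adds $\lambda\pi_1^j\kappa$ to $\varepsilon$, and we choose $\lambda\in W$ so that the class of $\varepsilon$ in $H^1(I^n/I^{n+1})$ becomes zero. This also proves the last claim.

Now, whatever the residue of $n$, Lemma \ref{l:sen}(2) gives a cochain $\theta$ on $\bar X$ of order at least $n-i$ with $\delta\theta\equiv-\varepsilon$ modulo $I^{n+1}$. Lift it to $\theta_a\in y^{n-i}R_a$. As $N>i$, the congruence holds modulo $\Fil^{n+1}$. Replace $\pi_a$ by $\pi_a(1+\theta_a)$. The left side of (\ref{eq:sol}) changes by $\delta\theta$ modulo $\Fil^{n+1}$, and $f(\pi_1)\kappa$ changes by an element of $\Fil^{N+n}$. So the new $\varepsilon$ lies in $\Fil^{n+1}$. The successive corrections converge.
\end{proof}

For an exact solution, put $D_a=p-f(\pi_a)$. By (\ref{eq:sol}),
\begin{equation}\label{eq:D}
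\psi(D_2)\in D_1(1+\Fil^{N+i}).
\end{equation}
So the $D_a$ define a divisor in $\tilde X$, which is a regular neighborhood.

\begin{lemma}\label{l:unique}
Given an exact solution, every arithmetic neighborhood $X'\subset\tilde X$ of type $(e,r)$ is equal to $\{D=0\}$.
\end{lemma}

\begin{proof}
Suppose that the cochain $D$ has finite order $m$ on $X'$. By (\ref{eq:D}), its leading term is constant and $\nu(m)>i$. So $p^r$ divides $m$. Divide the cochain $\pi$ by a uniformizer of $H^0(X',\OO)$. By (\ref{eq:sol}), the coboundary of the quotient is essential of order $m+i$. This contradicts Lemma \ref{l:sen}. Hence $D_a$ vanishes on $X'$. As $D_a\equiv p$ modulo $y$, it generates the ideal of $X'$.
\end{proof}

\begin{lemma}\label{l:start}
Let $X\subset\tilde X$ be a regular neighborhood.
\begin{enumerate}
\item If $X$ is arithmetic of type $(e,r)$, it is the divisor of an exact solution with $\pi_a=\tau_a^p(1+\eta_a)$ and $\eta_a\in y^{(p-1)i}R_a$. Moreover $i_r(\bar X)\ge N+i$.
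\item If $X=\bar X$ and $i_r-i_{r-1}=ep^r$, then $X$ is congruent modulo $I^{ep^r}$ to an arithmetic neighborhood of type $(e,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $N=ep^r\ge(p-1)i>i$, by Lemma \ref{l:root}. In case (1), take a uniformizer $\pi$ of $K$ of the form (\ref{eq:root}), and $f\in u^eW[[u]]$ with $f(\pi)=p$. In case (2), take $f=0$ and a cochain $\pi$ of the form (\ref{eq:root}) such that $\pi_2/\pi_1-1$ is essential of order $i_r=N+i$. Lift $\tau$ and $\eta$ to the $R_a$, keeping their divisibility by $y$. We obtain (\ref{eq:sol}) for some $\kappa\in R_{12}$. In case (1) we have $\varepsilon=0$, and in case (2) $\varepsilon\in y^{N+i}R_{12}$ is essential.

We check that $\kappa$ is essential. Write $\psi(\tau_2)/\tau_1=1+b_0+pb_1$, with $b_0\in(y^i)$ essential. Taking the $p$-th power, and using $(p-1)i>i$, we find that the left side of (\ref{eq:sol}) equals $p\kappa_0+\beta$, with $\kappa_0\equiv b_0$ modulo $\Fil^{i+1}$ and $\beta\in(y^{i+1})$. Reducing (\ref{eq:sol}) modulo $y^{i+1}$ gives $p\kappa\equiv p\kappa_0$. Hence $\kappa\equiv\kappa_0$ modulo $y^{i+1}$, as required.

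In case (1), reducing (\ref{eq:sol}) modulo $p$ gives $i_r(\bar X)\ge N+i$. In case (2), apply Lemma \ref{l:newton}. On $Z=\{D=0\}$ the element $p$ generates $I^N$, and $Z$ coincides with $X$ modulo $I^N$. The function $\pi$ trivializes $I^{p^r}$ on $Z$, whereas $I^{p^{r-1}}$ is not trivial, because $i<N$. So $Z$ has type $(e,r)$.
\end{proof}

\subsection{Multiplication by $p$ is close to Frobenius}
Fix $e$. From now on, ``$r$ large'' means large in terms of $e$ and $p$ only.

\begin{lemma}\label{l:c}
There is an integer $c$, depending only on $e$ and $p$, with the following property. If $X\subset\tilde X$ is arithmetic of type $(e,r)$ with $r$ large, then $\OO$ and $T$ have loss $c$ on $\bar X$, and
\begin{equation}\label{eq:Ni}
(p-1)i_{r-1}\le ep^r\le(p-1)i_{r-1}+c.
\end{equation}
\end{lemma}

\begin{proof}
For $s<r$, the $i_s$ are the same for $X$ and $\bar X$, and Lemma \ref{l:root} gives $i_s\le ep^{s+1}$. Choose $s_0$ with $(2p-1)^{s_0}>ep^{s_0+1}$. If $r>s_0$, then $i_s<(2p-1)i_{s-1}$ for some $s\le s_0$. Put $c=2ep^{s_0+1}$. Lemma \ref{l:loss} gives the claim for $\OO$. The inequalities (\ref{eq:Ni}) follow from Lemma \ref{l:root}, Lemma \ref{l:start}(1) and Corollary \ref{c:growth}.

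It remains to see that $T$ is an extension of two powers of $I$ modulo $I^N$. Consider the conormal map $\OO_{\tilde X}(-X)|_X\to T^\vee|_X$. On the generic fiber, its cokernel is the cotangent bundle of a genus one curve. In particular the map is not zero. Its source is trivial modulo $I^N$, with generator $p$. Its leading term along $C$ is thus a non zero section of $T^\vee|_C$. This bundle is an extension of $\OO_C$ by $\OO_C$, so the section vanishes nowhere. The saturation of the image is therefore a line subbundle, isomorphic modulo $I^N$ to a power of $I$. The quotient is a line bundle which is trivial on the generic fiber, so it is a power of $I$.
\end{proof}

Let $X$ be arithmetic of type $(e,r)$, with Jacobian $\E$ and class $\xi\in H^1(K,\E)$. Multiplication by $p$ maps $X$ onto the minimal regular model of $p\xi$. On reduced special fibers this map has degree $p$, so it is the relative Frobenius, $C$ being supersingular. Twist the scalars of the target by Frobenius. Its normal bundle has $p$-power order, so it is trivial. We obtain an arithmetic neighborhood $\Phi X$ of $C$, of type $(e,r-1)$.

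We now construct $\Phi X$ in charts. Embed $X$ in a lift $\tilde X$ with gluing $\psi$. Fix lifts $\Fr_a$ of Frobenius to $R_a$, with $\Fr_a(y)=y^p$. A \textbf{Frobenius datum of order $n$} consists of
\begin{itemize}
\item a gluing $\chi$, congruent to $\psi$ modulo $y^{\lceil(N-c)/p\rceil}$;
\item homomorphisms $\varphi_a:R_a\to\OO_X(V_a)$, semilinear for the Frobenius of $W$ and congruent to $\Fr_a$ modulo $I^{N-c}$,
\end{itemize}
such that $\varphi_2\equiv\varphi_1\circ\chi$ modulo $I^n$ over $V_{12}$. It is exact if equality holds. For instance, $(\psi,\Fr_1,\Fr_2)$ is a datum of order $N$.

\begin{prop}\label{p:frob}
Let $r$ be large.
\begin{enumerate}
\item A datum of order $n\ge N$ can be made exact without changing $\varphi_a$ modulo $I^{n-c}$ or $\chi$ modulo $y^{\lceil(n-c)/p\rceil}$.
\item Given an exact datum, let $h_a\in y^{N/p}R_a$ satisfy $p-\varphi_a(h_a)\in I^m$, with $m\ge N$. We can achieve $\varphi_a(h_a)=p$ without changing $h_a$ modulo $y^{\lceil m/p\rceil}$.
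\item The equations $p=h_a$ then define a divisor $Y$ in the lift given by $\chi$, and $Y$ is equivalent to $\Phi X$.
\end{enumerate}
In particular, $\Phi X$ is congruent to $X$ modulo $I^{ep^{r-1}-c}$.
\end{prop}

\begin{proof}
(1) Modulo $I^{n+1}$, the difference between $\varphi_2$ and $\varphi_1\circ\chi$ is a $1$-cochain of $I^n\Fr^*T$. By (\ref{eq:L1}) it equals $\delta\theta+\Fr(\beta)$, with $\theta$ and $\Fr(\beta)$ of order at least $n-c$. Correct $\varphi_a$ by the derivation $-\theta_a$, and $\chi$ by a lift of $\beta$. The effect modulo $I^{n+1}$ is linear, because $2(n-c)>n$. It depends only on the datum modulo $I^{c+1}$, where $\varphi_a$ is Frobenius and $\chi=\psi$. So the new datum has order $n+1$. Now iterate.

(2) Put $\theta_a=p-\varphi_a(h_a)$. Then $\delta\theta=\varphi_1(h_1-\chi h_2)$. Write
$$h_1-\chi h_2=(p-h_1)\,y^{N/p}z'+y^lz,$$
where either $z=0$ or $z\notin(p,y)$. The first term is sent by $\varphi_1$ into $I^{m+N}$. If $z\neq0$, the second is sent to an element of order $pl$, congruent to $(y^lz)^p$ modulo $I^{pl+N-c}$. Since $\delta\theta\in I^m$, we then have $pl\ge m$. So $\theta$ defines a section of $Q^m/Q^{m+c+1}$ for the bundle $\OO$. By (\ref{eq:L0}), $\theta_a$ is a $p$-th power modulo $I^{m+1}$. We can therefore increase $m$ by adding to $h_a$ an element of $y^{\lceil m/p\rceil}R_a$. Now iterate.

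(3) The map $R_a/(p-h_a)\to\OO_X(V_a)$ is injective, since it is so on graded rings. Hence $(p-h_a)=\ker\varphi_a$, and these ideals glue. We obtain a regular neighborhood $Y$ and a finite flat map $\varphi:X\to Y$ of degree $p^2$. The argument of (2), applied to any global function on $X$ in place of $p$, shows that this function comes from $Y$. So $\varphi$ induces a morphism of genus one curves over $K$. It is the quotient by a subgroup $H\subset\E(\bar K)$ of order $p^2$. We must show that $H$ is not cyclic.

Choose a finite extension $L/K$ over which the points of $H$ are rational and $X$ has a point $x\in X(\OO_L)$. Normalize the valuation by $v(p)=1$. Let $\mathrm{Spec}\,B$ be the fiber of $\varphi$ over $\varphi(x)$. The group $H$ acts on the $\OO_L$-algebra $B$, and it permutes the $p^2$ points of $B$ simply transitively.

In $B$, the element $y^p$ is a unit times $y(x)^p$, and $v(y(x))=1/N$. So $I^{N-c}B\subset\varpi B$ for some $\varpi\in\OO_L$ with $v(\varpi)=1-\epsilon$, where $\epsilon=(c+p)/N$. Let $z=(z_1,z_2)$ be local coordinates of $\tilde X$, translated so as to vanish at $x$. The monomials $z_1^jz_2^l$ with $j,l<p$ form a basis of $B$. As $\varphi$ is Frobenius modulo $I^{N-c}$, we have $z_j^p\in\varpi B$. Therefore
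$$B=\OO_L[z_1,z_2]/\bigl(z_1^p-\varpi P_1(z),\ z_2^p-\varpi P_2(z)\bigr),\qquad P(0)=0.$$
The ramification divisor of $\varphi$ is $dC$ for some $d$. The trace form of $B$ is a multiple of the Jacobian, so $y(x)^{p\lfloor d/p\rfloor}$ divides $\mathrm{Tr}(1)=p^2$. Thus $d\le2N+p$, which gives $v(\det DP(0))\le3\epsilon$.

Let $z\neq0$ be a point of $B$, and let $v(z)$ be the least valuation of its coordinates. Then $pv(z)=1-\epsilon+v(P(z))$ and $v(P(z))\ge v(z)$. This bounds $v(z)$ from below. For small $\epsilon$, it follows that $v(P(z))=v(DP(0)z)\le v(z)+3\epsilon$. Hence
\begin{equation}\label{eq:sep}
\alpha:=\frac{1-\epsilon}{p-1}\le v(z)\le\frac{1+2\epsilon}{p-1}.
\end{equation}

An element $\gamma\in H$ acts by an integral polynomial map $\gamma(z)=z_0+Mz+O(z^2)$. Its derivative at each point of $B$ is congruent to $M$ up to valuation $\alpha$. Since $\gamma^{p^2}$ is the identity on $B$, the derivative of $\gamma^{p^2}$ at $0$ is the identity modulo $\varpi$. So $(M-1)^{p^2}$ has valuation at least $\alpha$. The eigenvalues of $M-1$ therefore have valuation at least $\alpha/p^2$. By the Cayley--Hamilton theorem, so does $(M-1)^2$. As $p\ge3$, so does $1+M+\dots+M^{p-1}$, which is $(M-1)^{p-1}$ modulo $p$.

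Now $\gamma^p(0)$ equals $(1+M+\dots+M^{p-1})z_0$ up to valuation $2\alpha$. Hence $v(\gamma^p(0))\ge\alpha(1+p^{-2})$. For $r$ large, $\epsilon$ is small, and (\ref{eq:sep}) forces $\gamma^p(0)=0$. So $\gamma^p=1$, and $H=\E[p]$.

The last assertion follows by starting from $(\psi,\Fr_1,\Fr_2)$ and $h_a=0$.
\end{proof}

\subsection{Multiplication by $p$ is a contraction}

\begin{prop}\label{p:contract}
Let $X$ and $X'$ be arithmetic of type $(e,r)$, with $r$ large. Assume that they are congruent modulo $I^n$, with $n\ge ep^r-c$. Then $\Phi X$ and $\Phi X'$ are congruent modulo $I^{n'}$, where
$$\frac{n'}{p^{r-1}}\ge\frac n{p^r}+\frac1{p^2}.$$
\end{prop}

\begin{proof}
Put $i=i_{r-1}$. We use freely that $N\ge(p-1)i$ and that $i\ge p^{r-1}$ is much larger than $c$. Choose charts for $X$ and $X'$ which agree modulo $I^n$. Then $X\subset\tilde X$ and $X'\subset\tilde X'$, with gluings $\psi\equiv\psi'$ modulo $y^{n-1}$.

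Take the exact solution $(\pi,f)$ for $\psi$ given by Lemma \ref{l:start}(1). Since $\pi_2=\tau_2^p(1+\eta_2)$, we have
$$\psi'(\pi_2)/\psi(\pi_2)\in1+\Fil^{n-1+(p-1)i}.$$
So $(\pi,f)$ is a solution for $\psi'$ of order $n-1+(p-1)i>N+i$. Make it exact by Lemma \ref{l:newton}. By Lemma \ref{l:unique}, the resulting divisor is $X'$. Hence the equations of $X$ and $X'$ in $R_a$ agree modulo $y^{n_1}$, where $n_1=n-1+(p-2)i$.

Next take an exact Frobenius datum $(\chi,\varphi_1,\varphi_2)$ for $X$, with equations $p=h_a$ for $\Phi X$. Lift $\varphi_a$ to $\tilde\varphi_a:R_a\to R_a$, congruent to $\Fr_a$ modulo $y^{N-c}$. The values of $\tilde\varphi_2$, and the unit $\tilde\varphi_2(y)/y^p$, are $p$-th powers modulo $\Fil^{N-c}$. Therefore $\psi'\circ\tilde\varphi_2\equiv\psi\circ\tilde\varphi_2$ modulo $\Fil^{n-1+N-c}$, which is contained in $\Fil^{n_1}$. So $(\chi,\tilde\varphi_1,\tilde\varphi_2)$ induces a Frobenius datum of order $n_1$ for $X'$. Moreover $p-\tilde\varphi_a(h_a)$ vanishes on $X$, so it lies in $I^{n_1}$ on $X'$.

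Apply Proposition \ref{p:frob}, with $m=n_1-c$ in its second item. It produces $\Phi X'$ without changing $\chi$ or $h_a$ modulo $y^{n'}$, where $n'=\lceil(n_1-c)/p\rceil$. Finally $n_1-c\ge n+p^{r-1}-c-1\ge n+p^{r-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}(2)}
Let $(K,\E,\xi)$ be a tower, with $K$ of characteristic $0$ and ramification index $e$. The class $\xi_r$ has order $p^r$. Multiplication by $p^r$ maps its minimal regular model onto $\E$, and has degree $p^r$ on reduced special fibers. It is thus the $r$-th relative Frobenius there. This identifies the reduced fiber of $X_r$ with $C$, up to a translation. Translations lift to $X_r$, because $\E(\OO_K)$ acts on it. So $X_r$ is an arithmetic neighborhood of type $(e,r)$, well defined up to equivalence, and $\Phi X_{r+1}$ is equivalent to $X_r$.

By Proposition \ref{p:frob}, $X_{r+1}$ and $X_r$ are congruent modulo $I^{ep^r-c}$ for large $r$. These truncations are killed by $p$. Their union is a neighborhood $X$ over $k$, congruent to $X_r$ modulo $I^{ep^r-c}$. It is unique by Lemma \ref{l:ML}. By (\ref{eq:Ni}), it satisfies $(p-1)i_{r-1}/p^r\to e$. So $i_r=O(p^r)$, and Corollary \ref{c:growth} gives $i_r-i_{r-1}=ep^r$ for large $r$.

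\smallskip\noindent\textbf{Injectivity.}
Suppose that two towers give equivalent neighborhoods. They have the same $e$, and $X_r$ is congruent to $X'_r$ modulo $I^{ep^r-c}$ for large $r$. Fix a large $s$ and apply Proposition \ref{p:contract} $r-s$ times. Letting $r\to\infty$, we see that $X_s$ and $X'_s$ are congruent to every order. They are equivalent by Lemma \ref{l:ML}. This gives an isomorphism $(K,\E)\simeq(K',\E')$ which induces the identity on $k$ and $C$ and sends $\xi_s$ to $\xi'_s$. There are only finitely many isomorphisms $(K,\E)\simeq(K',\E')$, since $K$ is finite over $W[1/p]$. One of them works for infinitely many $s$, hence for all $s$.

\smallskip\noindent\textbf{Surjectivity.}
Let $X$ be a neighborhood with $i_r=O(p^r)$, and let $e$ be given by Corollary \ref{c:growth}. By Lemma \ref{l:start}(2), for all sufficiently large $r$ there is an arithmetic neighborhood $Z_r$ of type $(e,r)$, congruent to $X$ modulo $I^{ep^r}$. By Proposition \ref{p:frob}, $\Phi^{r-s}Z_r$ is congruent to $X$ modulo $I^{ep^s-c}$, for $s$ large and $r\ge s$. In particular, $\Phi Z_{r+1}$ and $Z_r$ are congruent modulo $I^{ep^r-c}$.

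Fix a large $s$. By Proposition \ref{p:contract}, $\Phi^{r+1-s}Z_{r+1}$ and $\Phi^{r-s}Z_r$ are congruent to an order which tends to infinity with $r$. The union of these truncations is an arithmetic neighborhood $Y_s$ of type $(e,s)$, congruent to $X$ modulo $I^{ep^s-c}$. By Proposition \ref{p:contract} again, $\Phi Y_{s+1}$ is congruent to $Y_s$ to every order, hence equivalent to it.

After undoing the Frobenius twists, the generic fibers of the $Y_s$ are therefore torsors under one lift $\E$ of $C$, over one field $K$. Their classes $\xi_s$ have order $p^s$ and satisfy $p\xi_{s+1}=\xi_s$. Extend the sequence to small $s$ by this relation. We obtain a tower whose neighborhood is congruent to $X$ to every order. By Lemma \ref{l:ML}, it is equivalent to $X$.\qed

\end{document}
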